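\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}{Problem}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\divv}{\mathrm{div}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[The sharp Polyak--\L ojasiewicz constant]{The sharp Polyak--\L ojasiewicz constant of the Coulomb discrepancy, with extensions to closed manifolds and Riesz kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

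\begin{abstract}
We determine the optimal constant in the global Polyak--\L ojasiewicz inequality for the Coulomb discrepancy on a closed $d$-manifold with nonnegative Ricci curvature, for targets with prescribed upper and lower bounds. For the uniform target it equals $(d+2)/(3d)$. We also prove a global inequality, with explicit constants, on every closed Riemannian manifold and for all super-Coulomb Riesz kernels on the flat torus. No lower bound on the source is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed, connected Riemannian manifold of dimension $d$ and volume one. We identify absolutely continuous measures with their densities, and we omit the volume element from integrals. Let $0<\alpha\le1$ and $L=-(-\Delta)^\alpha$. Given a target probability density $\nu$ and a source probability measure $\mu$, the potential $v$ and the discrepancy $\cD$ are defined by
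\begin{equation}\label{s1:def}
Lv=\nu-\mu,\qquad \cD(\mu)=\frac12\int_M\big|(-\Delta)^{\alpha/2}v\big|^2 .
\end{equation}
For $\alpha=1$ this is the Coulomb discrepancy. The range $0<\alpha<1$ corresponds to the Riesz kernels which are more singular than the Coulomb kernel. The Wasserstein gradient flow of $\cD$ is $\partial_t\mu=\divv(\mu\nabla v)$. It is a basic example of the maximum mean discrepancy flows used in sampling \cite{AKSG19}, and it dissipates $\cD$ at the rate
\[
\cI(\mu)=\int_M|\nabla v|^2\,d\mu .
\]
One says that a \emph{global Polyak--\L ojasiewicz inequality} holds with constant $\lambda>0$ if
\begin{equation}\label{s1:PL}
\cI(\mu)\ge2\lambda\,\cD(\mu)
\end{equation}
for all sources $\mu$. It gives $\cD(\mu_t)\le e^{-2\lambda t}\cD(\mu_0)$ along the flow.

For $\alpha=1$, inequality \eqref{s1:PL} is immediate with $\lambda=\inf\mu$. Boufad\`ene and Vialard \cite{BV23} used this to prove exponential convergence on closed manifolds for positive H\"older continuous data. The difficulty lies in sources which vanish somewhere, since $\cI$ does not see the field $\nabla v$ in the vacuum. Convergence rates on the flat torus $\T^d=\mathbb R^d/\mathbb Z^d$ were obtained by Chizat, Colombo, Colombo and Fern\'andez-Real \cite{CCCF26} and, by an entropy method for the uniform target, by Lin and Rigollet \cite{LR26}. The closest earlier result is due to Chodron de Courcel and Rosenzweig; see also the account in \cite{RSW26}.

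\begin{thmA}[\cite{CR26}]
Let $M=\T^d$ and $\alpha=1$. A global Polyak--\L ojasiewicz inequality holds when the target is nearly uniform. For every bounded, uniformly positive target, a defective form of the inequality holds, and $\cD$ decays exponentially along the flow.
\end{thmA}

This leaves the question of the best constant, even for $\nu\equiv1$, and the question whether \eqref{s1:PL} survives on an arbitrary closed manifold or for $\alpha<1$. We answer these questions below. Throughout the paper,
\[
0<a\le1\le b,\qquad a\le\nu\le b .
\]

\subsection{The sharp constant under nonnegative Ricci curvature}

For $m\in[a,b]$ and $0<r\le1$, put
\begin{equation}\label{s1:R}
\sigma_m(r)=\min\big\{b,\ a+(m-a)r^{-d}\big\},\qquad
R(m)=\frac{m^3}{3d\int_0^1\sigma_m(r)^2\,r^{d+1}\,dr},
\end{equation}
and define
\[
\Lambda_d(a,b)=\min_{a\le m\le b}R(m).
\]

\begin{thm}\label{thm-sharp}
Assume that $\Ric\ge0$ and $\alpha=1$. Then all bounded probability densities $\mu$ and $\nu$ with $a\le\nu\le b$ satisfy
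\begin{equation}\label{s1:sharp}
\int_M|\nabla v|^2\,d\mu\ \ge\ \Lambda_d(a,b)\int_M|\nabla v|^2 .
\end{equation}
If $a<1<b$ or $a=b=1$, then on every such manifold $\Lambda_d(a,b)$ is the largest constant with this property. In particular, the optimal constant for the uniform target is $(d+2)/(3d)$.
\end{thm}

\begin{rem}
We have $\sigma_m\le\min\{b,mr^{-d}\}$. Comparing in the other direction with $m=2a$ if $b\ge 2a$, and with $m=a$ otherwise, we find
\[
\ell_d\le\Lambda_d(a,b)\le8\,\ell_d,\qquad
\ell_d=\frac{d+2}{3d}\cdot\frac{a}{1+2\int_1^{b/a}t^{-2/d}\,dt}.
\]
For large $b/a$ the constant is therefore of order $a/\log(b/a)$ when $d=2$, and of order $a(a/b)^{1-2/d}$ when $d\ge3$. It is at least $a^2/(6b)$ in every dimension.
\end{rem}

For $\nu\equiv1$, inequality \eqref{s1:sharp} is a bound for the cubic integral $\int_M|\nabla v|^2\Delta v$. This integral controls the Minkowski inequality for mean convex hypersurfaces near the round sphere. In that context Glaudo \cite{Gla22} proposed an inequality of the following form with the constant $(d-1)/d$; see also \cite{CEK}. The optimal constant turns out to be two thirds of that value.

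\begin{cor}\label{cor-cubic}
Assume that $\Ric\ge0$. Every $v\in C^\infty(M)$ with $\Delta v\le1$ satisfies
\[
\int_M|\nabla v|^2\Delta v\ \le\ \frac{2(d-1)}{3d}\int_M|\nabla v|^2,
\]
and the constant cannot be lowered.
\end{cor}

\subsection{Arbitrary closed manifolds and Riesz kernels}

The sign of the curvature affects only the size of the constant. Let $\lambda_1$ be the first nonzero eigenvalue of $-\Delta$ on $M$.

\begin{thm}\label{thm-general}
Assume that $\Ric\ge-\kappa g$ with $\kappa\ge0$, and let $\alpha=1$. Then all bounded probability densities $\mu$ and $\nu$ with $a\le\nu\le b$ satisfy \eqref{s1:PL} with
\[
\lambda=\Big(\frac{\lambda_1}{\lambda_1+\kappa}\Big)^2\frac{a^3}{3b^2}.
\]
\end{thm}

\begin{thm}\label{thm-riesz}
Let $M=\T^d$ and $0<\alpha<1$. Then all smooth probability densities $\mu$ and $\nu$ with $a\le\nu\le b$ satisfy \eqref{s1:PL} with
\[
\lambda=(2\pi)^{2-2\alpha}\,\frac{a^3}{3b^2}.
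\]
\end{thm}

As an application, we extend the three inequalities to singular sources, with the same constants. Let $W_2$ be the quadratic Wasserstein distance. The metric slope \cite{AGS08} of $\cD$ is
\[
|\partial\cD|(\mu)=\limsup_{W_2(\mu',\mu)\to0}\frac{(\cD(\mu)-\cD(\mu'))_+}{W_2(\mu',\mu)}.
\]

\begin{thm}\label{thm-metric}
Let $M$, $\alpha$ and $\lambda$ be as in Theorem \ref{thm-sharp} (with $\lambda=\Lambda_d(a,b)$), Theorem \ref{thm-general} or Theorem \ref{thm-riesz}. Let $\nu$ be a measurable probability density with $a\le\nu\le b$, and let $\mu$ be a Borel probability measure with $\cD(\mu)<\infty$. For each $0\le\ell\le\cD(\mu)$ there is a probability measure $\mu'$ with
\begin{equation}\label{s1:metric}
\cD(\mu')\le\ell,\qquad W_2(\mu,\mu')\le\sqrt{2/\lambda}\,\big(\sqrt{\cD(\mu)}-\sqrt\ell\,\big).
\end{equation}
Consequently $|\partial\cD|^2(\mu)\ge2\lambda\,\cD(\mu)$.
\end{thm}

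We do not claim that the constants in Theorems \ref{thm-general} and \ref{thm-riesz} are optimal.

\begin{prob}
What is the optimal constant in Theorem \ref{thm-riesz} when $\nu\equiv1$?
\end{prob}

To explain the method, let $w_s$ be the least function above $v$ with $Lw_s\le s$. As $s$ decreases from $b$, the functions $w_s$ move upward from $v$, and their speed is the torsion function of the set $\{w_s>v\}$. We follow the energy and the dissipation along this flow. Pairing the Bochner formula with the torsion function and using $|\nabla^2w|^2\ge(\Delta w)^2/d$ gives a differential inequality, which is an equality when $\{w_s>v\}$ is a union of Euclidean balls on which $w_s$ is radial.

Several ingredients are classical. This use of the Bochner formula goes back to the proofs of Alexandrov's theorem and of the Heintze--Karcher inequality by Reilly \cite{Rei77} and Ros \cite{Ros87}. The monotonicity is analogous to that of the inverse curvature flow proof of the Minkowski inequality \cite{GL09}. The relation between obstacle problems and flows driven by a Dirichlet problem is familiar from Hele-Shaw flow and partial balayage \cite{EJ81,GR18}. The subharmonicity of the squared field was used to bound Riesz transforms from below by Eiderman, Nazarov and Volberg \cite{ENV14}.

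Section \ref{sec-prelim} sets up the obstacle problems and derives the evolution equations. Theorem \ref{thm-sharp} and Corollary \ref{cor-cubic} are proved in Section \ref{sec-sharp}, Theorems \ref{thm-general} and \ref{thm-riesz} in Section \ref{sec-general}, and Theorem \ref{thm-metric} in Section \ref{sec-metric}.

\section{Preliminaries}\label{sec-prelim}

In this section, either $\alpha=1$ or $M=\T^d$. We assume that $\mu$ and $\nu$ are smooth, so that $v$ is smooth and $Lv\le b$.

This is no restriction in Theorems \ref{thm-sharp} and \ref{thm-general}. Indeed, let $P_\delta$ be the heat semigroup. The densities $P_\delta\mu$ and $P_\delta\nu$ are smooth, and $a\le P_\delta\nu\le b$. They converge to $\mu$ and $\nu$ in every $L^p$, $p<\infty$, as $\delta\to0$. Hence the gradients of the potentials converge uniformly, and both sides of \eqref{s1:PL} converge.

\subsection{The Dirichlet form}

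Let $H=H^\alpha(M)$, and for $u,\varphi\in H$ put
\[
\cE(u,\varphi)=\int_M(-\Delta)^{\alpha/2}u\,(-\Delta)^{\alpha/2}\varphi .
\]
For an open set $Z$, let $H_0(Z)$ be the closure of $C_c^\infty(Z)$ in $H$. We use the following standard properties; see \cite[Chapters 1 and 2]{FOT11}.
\begin{enumerate}
\item If $u\in H$, then $u_+\in H$ and $\cE(u,u_+)\ge\cE(u_+,u_+)$.
\item The space $H_0(Z)$ contains each continuous $u\in H$ that vanishes outside $Z$. It also contains each $u\in H$ such that $0\le u\le\eta$ for some $\eta\in H_0(Z)$.
\item Each nonnegative element of $H_0(Z)$ is a limit in $H$ of nonnegative functions in $C_c^\infty(Z)$.
\end{enumerate}
For $u,\varphi\in H$ and $\varepsilon>0$, property (1) applied to $\varphi-u/\varepsilon$ shows that $\eta=(\varphi-u/\varepsilon)_+$ satisfies
\begin{equation}\label{s2:trunc}
\cE(u,\eta)\le\varepsilon\big(\cE(\varphi,\eta)-\cE(\eta,\eta)\big)\le\frac\varepsilon4\,\cE(\varphi,\varphi).
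\end{equation}

\subsection{A family of obstacle problems}

For $s>0$, let $w_s$ minimize
\[
\frac12\cE(w,w)+s\int_Mw\qquad\text{over }\{w\in H:\ w\ge v\}.
\]
The minimizer exists and is unique, by the Poincar\'e inequality and convexity. Write
\[
\mu_s=s-Lw_s,\qquad K_s=\{w_s=v\},\qquad Z_s=M\setminus K_s .
\]
The first lemma is the Lewy--Stampacchia inequality \cite{LS70}. We include its short proof.

\begin{lem}\label{lem-LS}
We have $0\le\mu_s\le(s-Lv)\mathbf 1_{K_s}$. In particular, $w_s$ is continuous, $K_s$ is closed and has positive measure, and $w_b=v$. If $\alpha=1$, then $w_s\in W^{2,p}(M)$ for all $p<\infty$, and $w_s$ is smooth in $Z_s$.
\end{lem}

\begin{proof}
Regard $\mu_s$ as the functional $\mu_s(\varphi)=\cE(w_s,\varphi)+s\int_M\varphi$. Let $\varphi\ge0$ be smooth. Minimality gives $\mu_s(\varphi)\ge0$. Put $u=w_s-v$ and $\eta=(\varphi-u/\varepsilon)_+$. Since $\varphi-\eta=\min\{\varphi,u/\varepsilon\}$, both functions $w_s\pm\varepsilon(\varphi-\eta)$ lie above $v$. Thus $\mu_s(\varphi-\eta)=0$, and \eqref{s2:trunc} gives
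\[
\mu_s(\varphi)=\cE(u,\eta)+\int_M(s-Lv)\eta\le\frac\varepsilon4\,\cE(\varphi,\varphi)+\int_M(s-Lv)\eta .
\]
Letting $\varepsilon\to0$ proves the inequality. The regularity statements follow because $Lw_s$ is bounded and equals $s$ off $K_s$. Since $\mu_s$ has mass $s$, the set $K_s$ has positive measure. Finally, $\mu_b\le b-Lv$ and both sides have mass $b$. So $w_b-v$ is constant, and it vanishes on $K_b$.
\end{proof}

As $K_s$ has positive measure, $\cE$ is coercive on $H_0(Z_s)$. The \emph{torsion function} $\tau_s\in H_0(Z_s)$ is defined by
\[
\cE(\tau_s,\varphi)=\int_M\varphi\qquad\text{for all }\varphi\in H_0(Z_s).
\]
It is nonnegative, and it is zero if $Z_s$ is empty.

\begin{lem}\label{lem-speed}
For $0<s<t$ we have
\begin{equation}\label{s2:sandwich}
0\le(t-s)\tau_t\le w_s-w_t\le(t-s)\tau_s .
\end{equation}
Hence each $\tau_s$ is bounded, $\tau_s$ is nonincreasing in $s$, and $w_s-w_t=\int_s^t\tau_r\,dr$.
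\end{lem}

\begin{proof}
Let $u=w_s-w_t$. For all $\eta\in H$,
\begin{equation}\label{s2:u-eq}
\cE(u,\eta)=\int_M(t-s+\mu_s-\mu_t)\,\eta .
\end{equation}
The function $u_-$ vanishes on $K_t$, so $\cE(u,u_-)\ge(t-s)\int_Mu_-$. The left side is nonpositive by property (1), and therefore $u\ge0$. It follows that $K_s\subset K_t$ and $u\in H_0(Z_s)$.

Take $\eta=(u-(t-s)\tau_s)_+\in H_0(Z_s)$ in \eqref{s2:u-eq}. This gives $\cE(u-(t-s)\tau_s,\eta)\le0$, so $\eta=0$. In the same way, the choice $\eta=((t-s)\tau_t-u)_+\in H_0(Z_t)$ gives the lower bound. The integral formula follows by adding \eqref{s2:sandwich} over a partition of $[s,t]$ and refining the partition.
\end{proof}

Define the linear functional
\[
\omega_s(\varphi)=\int_M\varphi-\cE(\tau_s,\varphi),\qquad\varphi\in H .
\]
It vanishes on $H_0(Z_s)$, and $\omega_s(1)=1$. It is the integral of $\varphi$ against the balayage of the volume measure onto $K_s$, but we only need the following two properties.

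\begin{lem}\label{lem-omega}
\begin{enumerate}
\item If $\varphi\in H$ is continuous and $\varphi\ge0$ on $K_s$, then $\omega_s(\varphi)\ge0$.
\item Let $F\in H$ and $c\ge0$. If $LF\ge c$ in $Z_s$ in the sense of distributions, then
\[
\omega_s(F)\ge\int_MF+c\int_M\tau_s .
\]
\end{enumerate}
\end{lem}

\begin{proof}
In (1) we have $\varphi_-\in H_0(Z_s)$, so we may assume $\varphi\ge0$. Let $\eta=(\varphi-\tau_s/\varepsilon)_+$. Then $0\le\varphi-\eta\le\tau_s/\varepsilon$, so $\varphi-\eta\in H_0(Z_s)$. By \eqref{s2:trunc},
\[
\omega_s(\varphi)=\omega_s(\eta)\ge-\frac\varepsilon4\,\cE(\varphi,\varphi),
\]
and we let $\varepsilon\to0$. For (2), approximate $\tau_s$ by nonnegative functions in $C_c^\infty(Z_s)$ to get $\cE(\tau_s,F)\le-c\int_M\tau_s$.
\end{proof}

\subsection{Evolution equations}

We fix the notation
\[
f=|\nabla v|^2,\qquad E(s)=\cE(w_s,w_s),\qquad I(s)=\int_Mf\mu_s,\qquad x(s)=s^2\int_M\tau_s .
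\]
Note that $E(b)=2\cD(\mu)$.

\begin{lem}\label{lem-evol}
The functions $E$ and $I$ are locally Lipschitz on $(0,\infty)$, and for almost every $s$,
\begin{equation}\label{s2:evol}
E'(s)=\frac{2x(s)}s,\qquad I'(s)=\omega_s(f).
\end{equation}
Moreover $x\le E$, so that
\begin{equation}\label{s2:growth}
E(s)\ge\frac{s^2}{t^2}\,E(t)\qquad\text{for }0<s\le t .
\end{equation}
Finally, for $s\ge a$,
\begin{equation}\label{s2:compare}
I(s)\le\cI(\mu)+(s-a)\int_{K_s}f .
\end{equation}
\end{lem}

\begin{proof}
Let $s<t$ and $u=w_s-w_t$. Since $u\mu_s=0$, we have $\cE(w_s,u)=-s\int_Mu$. By \eqref{s2:u-eq} we also have $\cE(u,u)\le(t-s)\int_Mu$. Expanding $E(t)=\cE(w_s-u,w_s-u)$ yields
\[
2s\int_Mu\le E(t)-E(s)\le(s+t)\int_Mu .
\]
Together with Lemma \ref{lem-speed}, this proves the statements about $E$. The function $f$ is smooth, so $I(s)=s\int_Mf-\int_Mw_sLf$. Lemma \ref{lem-speed} then gives
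\[
I'(s)=\int_Mf+\int_M\tau_sLf=\omega_s(f).
\]

Next, $s\int_M\tau_s=-\cE(w_s,\tau_s)$ and $\cE(\tau_s,\tau_s)=\int_M\tau_s$. The Cauchy--Schwarz inequality gives $x\le E$. Hence $sE'\le2E$, which is \eqref{s2:growth}. Lastly, Lemma \ref{lem-LS} shows that
\[
\mu_s\le(\mu+s-\nu)\mathbf 1_{K_s}\le\mu+(s-a)\mathbf 1_{K_s},
\]
and \eqref{s2:compare} follows.
\end{proof}

When $\alpha=1$, the $C^1$ function $w_s-v$ attains its minimum on $K_s$, so
\begin{equation}\label{s2:contact}
\nabla w_s=\nabla v\quad\text{on }K_s .
\end{equation}
In this case $\nabla\tau_s=0$ almost everywhere on $K_s$. The Cauchy--Schwarz inequality above therefore improves to $x(s)\le\int_{Z_s}|\nabla w_s|^2$, and \eqref{s2:compare} becomes
\begin{equation}\label{s2:compare2}
I(s)\le\cI(\mu)+(s-a)\big(E(s)-x(s)\big),\qquad s\ge a .
\end{equation}

\section{Proof of Theorem \ref{thm-sharp}}\label{sec-sharp}

In this section, $\alpha=1$ and $\Ric\ge0$. We set $\theta=1-1/d$, and we note that
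\[
1-\frac{2\theta}3=\frac{d+2}{3d}.
\]
The curvature assumption is used only in the next lemma.

\begin{lem}\label{lem-bochner}
We have $I'\ge E+2x/d$ almost everywhere. Consequently, for every $m>0$,
\begin{equation}\label{s3:uniform}
I(m)\ge\frac{d+2}{3d}\,mE(m).
\end{equation}
\end{lem}

\begin{proof}
The function $F=|\nabla w_s|^2$ is continuous and lies in $H^1(M)$. By \eqref{s2:contact} we have $F-f\in H_0(Z_s)$, so $\omega_s(f)=\omega_s(F)$. In $Z_s$ we have $\Delta w_s=s$, and the Bochner formula gives
\[
\Delta F=2|\nabla^2w_s|^2+2\Ric(\nabla w_s,\nabla w_s)\ge\frac{2s^2}d .
\]
The first claim now follows from Lemma \ref{lem-omega}(2) and \eqref{s2:evol}.

The function $I$ is nonnegative, and $E$ is nondecreasing, hence bounded near $0$. We integrate $I'\ge E+sE'/d$ over $(0,m)$ and use \eqref{s2:growth}:
\[
I(m)\ge\frac{mE(m)}d+\theta\int_0^mE(s)\,ds\ge\Big(\frac1d+\frac\theta3\Big)mE(m).
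\]
This is \eqref{s3:uniform}.
\end{proof}

To pass from the level $a$ to the level $b$ without loss we need a multiplier. Suppose that $a<b$, and define
\[
B(s)=\frac{2(s-a)^{2/d}}{s^2}\int_s^b\frac{t\,dt}{(t-a)^{1+2/d}},\qquad a<s\le b .
\]
Then $B\ge0$ and $B(b)=0$. The function $B$ extends continuously to $s=a$ with $B(a)=d/a$, and differentiation shows that
\begin{equation}\label{s3:B-ode}
(s-a)B'(s)=\frac2s\big((a-\theta s)B(s)-1\big).
\end{equation}

\begin{lem}\label{lem-B}
There is $m\in[a,b)$ such that $B'\le0$ on $(m,b)$ and
\begin{equation}\label{s3:m}
\frac1{B(m)}=a-\frac{2\theta m}3=R(m).
\end{equation}
\end{lem}

\begin{proof}
The continuous function $(a-2\theta s/3)B(s)$ equals $(d+2)/3\ge1$ at $s=a$ and vanishes at $s=b$. Let $m$ be the largest point at which it equals $1$. On $(m,b)$ we have
\[
(a-\theta s)B\le(a-2\theta s/3)B<1,
\]
so $B'<0$ there by \eqref{s3:B-ode}.

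On $(0,1]$ we have $m\le\sigma_m\le b$. For $m<t<b$, the inequality $\sigma_m(r)>t$ is equivalent to $r^d<(m-a)/(t-a)$. The layer cake formula gives
\begin{align*}
(d+2)\int_0^1\sigma_m^2\,r^{d+1}dr&=m^2+2\int_m^bt\Big(\frac{m-a}{t-a}\Big)^{1+2/d}dt\\
&=m^2\big(1+(m-a)B(m)\big).
\end{align*}
By the choice of $m$,
\[
1+(m-a)B(m)=\Big(m-\frac{2\theta m}3\Big)B(m)=\frac{d+2}{3d}\,mB(m).
\]
Substituting this in \eqref{s1:R}, we obtain $R(m)=1/B(m)$.
\end{proof}

\begin{proof}[Proof of inequality \eqref{s1:sharp}]
If $a=b$, then \eqref{s2:compare} and \eqref{s3:uniform} give
\[
\cI(\mu)\ge I(b)\ge\frac{d+2}{3d}\,bE(b)=\Lambda_d(b,b)E(b).
\]

Now let $a<b$, and take $m$ from Lemma \ref{lem-B}. Put $G(s)=I(s)-(s-a)E(s)$. By \eqref{s2:compare2}, \eqref{s2:evol} and Lemma \ref{lem-bochner}, for almost every $s\in(m,b)$,
\begin{equation}\label{s3:G}
\cI(\mu)-G\ge(s-a)x,\qquad G'\ge\frac{2x}s\,(a-\theta s).
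\end{equation}
Consider the quantity
\[
Q(s)=B(s)\big(\cI(\mu)-G(s)\big)+E(s).
\]
Since $B\ge0$ and $B'\le0$, it follows from \eqref{s3:G} and \eqref{s3:B-ode} that
\[
Q'\le x\Big((s-a)B'-\frac2s(a-\theta s)B+\frac2s\Big)=0
\]
almost everywhere on $(m,b)$. Thus $E(b)=Q(b)\le Q(m)$.

On the other hand, \eqref{s3:uniform} and \eqref{s3:m} give
\[
G(m)\ge\Big(a-\frac{2\theta m}3\Big)E(m)=\frac{E(m)}{B(m)},
\]
so $Q(m)\le B(m)\cI(\mu)$. We conclude that
\[
\cI(\mu)\ge R(m)E(b)\ge\Lambda_d(a,b)\int_M|\nabla v|^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of optimality]
Fix $m\in[a,b]$ and $\delta>0$. Let $\phi$ be the radial $C^{1,1}$ function on $\mathbb R^d$ which vanishes for $r\ge1+\delta$ and satisfies
\[
\phi'(r)=
\begin{cases}
\dfrac{r\,\sigma_m(r)}d,&0<r\le1,\\[8pt]
\dfrac md\,r^{1-d}\,\dfrac{1+\delta-r}\delta,&1\le r\le1+\delta .
\end{cases}
\]
Let $r_0^d=(m-a)/(b-a)$, with $r_0=0$ if $a=b$. Define $\tilde\nu=b$ for $r<r_0$ and $\tilde\nu=a$ for $r>r_0$. Then $\Delta\phi=\tilde\nu$ for $r<1$, and $\Delta\phi=-mr^{1-d}/(d\delta)$ for $1<r<1+\delta$. As $\delta\to0$,
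\begin{align*}
\int_{\mathbb R^d}|\nabla\phi|^2(\tilde\nu-\Delta\phi)&\to|\mathbb S^{d-1}|\,\frac{m^3}{3d^3},\\
\int_{\mathbb R^d}|\nabla\phi|^2&\to\frac{|\mathbb S^{d-1}|}{d^2}\int_0^1\sigma_m^2\,r^{d+1}dr .
\end{align*}
The quotient of these two limits is $R(m)$.

To transfer this example to $M$, let $\varrho$ be the distance from a fixed point. For $0<\eta<1$ and small $\varepsilon>0$, put
\[
v=(1-\eta)\varepsilon^2\phi(\varrho/\varepsilon).
\]
Let $\nu=\tilde\nu(\varrho/\varepsilon)$ where $\varrho<(1+\delta)\varepsilon$. Elsewhere let $\nu$ be the constant that makes its total mass one. If $a<1<b$ or $a=b=1$, then $a\le\nu\le b$ for small $\varepsilon$. Since
\[
\Delta v=(1-\eta)(\Delta\phi)(\varrho/\varepsilon)+O(\varepsilon^2),
\]
the function $\mu=\nu-\Delta v$ is a bounded probability density for small $\varepsilon$. We let $\varepsilon\to0$, then $\eta\to0$, and then $\delta\to0$. The quotient $\cI(\mu)/\int_M|\nabla v|^2$ tends to $R(m)$. As $m\in[a,b]$ was arbitrary, no constant larger than $\Lambda_d(a,b)$ is admissible.
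\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-cubic}]
Apply Theorem \ref{thm-sharp} with $\nu=1$ and $\mu=1-\Delta v$. By the approximation at the beginning of Section \ref{sec-prelim}, the optimal constants for smooth and for bounded sources coincide.
\end{proof}

\section{Proofs of Theorem \ref{thm-general} and Theorem \ref{thm-riesz}}\label{sec-general}

Both theorems reduce to an estimate of the form
\begin{equation}\label{s4:key}
\omega_s(f)\ge cE(s)\qquad\text{for all }s>0 .
\end{equation}
Indeed, \eqref{s4:key} and Lemma \ref{lem-evol} imply
\begin{equation}\label{s4:conclude}
\cI(\mu)\ge I(a)\ge c\int_0^aE(s)\,ds\ge\frac{ca^3}{3b^2}\,E(b)=\frac{ca^3}{3b^2}\cdot2\cD(\mu).
\end{equation}
We prove \eqref{s4:key} for a fixed $s$, and we drop the index $s$ from $w$, $K$, $Z$, $\tau$ and $\omega$.

\begin{proof}[Proof of Theorem \ref{thm-general}]
By continuity of the constant, we may assume $\kappa>0$. The function $|\nabla w|^2$ need no longer be subharmonic in $Z$. We correct the $1$-form $X=dw$ by a form with zero boundary values. Let $\Delta_H=dd^*+d^*d=\nabla^*\nabla+\Ric$ be the Hodge Laplacian on $1$-forms. The form $X$ is continuous and of class $H^1$, and $\Delta_HX=0$ in $Z$ because $\Delta w$ is constant there.

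By the Lax--Milgram theorem, there is a $1$-form $Y$ of class $H^1_0(Z)$ with
\begin{equation}\label{s4:Y}
(\Delta_H+\kappa)Y=\kappa X\quad\text{in }Z .
\end{equation}
We extend $Y$ by zero. Since $\Ric+\kappa g\ge0$, Kato's inequality gives $-\Delta|Y|\le\kappa|X|$ in $Z$. Hence $|Y|\le\kappa\|X\|_\infty\tau$, and $Y$ is bounded.

Put $X_1=X-Y$ and $F=|X_1|^2\in H^1(M)$. In $Z$ we have $(\Delta_H+\kappa)X_1=0$, so
\[
\tfrac12\Delta F=|\nabla X_1|^2+\Ric(X_1,X_1)+\kappa|X_1|^2\ge0 .
\]
Moreover,
\[
F-f=\big(|X|^2-f\big)-\langle Y,2X-Y\rangle\in H_0(Z).
\]
Here the first term belongs to $H_0(Z)$ by \eqref{s2:contact}. The second is the product of a bounded $H^1_0(Z)$ form and a bounded $H^1$ form. Lemma \ref{lem-omega}(2) now yields
\begin{equation}\label{s4:X1}
\omega(f)=\omega(F)\ge\|X_1\|^2,
\end{equation}
where $\|\cdot\|$ and $(\cdot,\cdot)$ denote the norm and the inner product of $L^2(M)$.

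It remains to compare $X_1$ with $X$. We may assume $E=\|X\|^2>0$. Let $P=(X,X_1)$, so that $\|X_1\|^2\ge P^2/E$. Testing \eqref{s4:Y} with $Y$, we get
\[
\|d^*Y\|^2\le\|dY\|^2+\|d^*Y\|^2=\kappa(X_1,Y)=\kappa\big(P-\|X_1\|^2\big)\le\frac{\kappa P(E-P)}E .
\]
In particular $0\le P\le E$. Since $X$ is exact, the Poincar\'e inequality gives
\[
(E-P)^2=(dw,Y)^2=\Big(w-\int_Mw,\ d^*Y\Big)^2\le\frac E{\lambda_1}\|d^*Y\|^2\le\frac\kappa{\lambda_1}P(E-P).
\]
Therefore $P\ge\lambda_1E/(\lambda_1+\kappa)$. By \eqref{s4:X1}, estimate \eqref{s4:key} holds with $c=\lambda_1^2/(\lambda_1+\kappa)^2$, and the theorem follows from \eqref{s4:conclude}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-riesz}]
We work with differences, which avoids the regularity theory of the fractional obstacle problem. For $h\in\mathbb R^d$, let
\[
z_h=w-w(\cdot+h),\qquad\zeta_h=v-v(\cdot+h).
\]
These are continuous functions in $H$. Since $w\ge v$, with equality on $K$, we have $z_h\le\zeta_h$ on $K$. Also $Lz_h=\mu_s(\cdot+h)-\mu_s$ is bounded, and it is nonnegative in $Z$.

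On the torus, $\cE$ has the form
\[
\cE(u,\varphi)=\iint\big(u(y)-u(y')\big)\big(\varphi(y)-\varphi(y')\big)\,k(y-y')\,dy\,dy'
\]
with a kernel $k\ge0$. For a convex $C^1$ function $\Phi$ and numbers $\eta,\eta'\ge0$ one has
\[
\big(\Phi(z)-\Phi(z')\big)(\eta-\eta')\le(z-z')\big(\Phi'(z)\eta-\Phi'(z')\eta'\big).
\]
We apply this with $\Phi(z)=z_+^2$. For every nonnegative $\eta\in C_c^\infty(Z)$ we obtain
\[
\cE\big((z_h)_+^2,\eta\big)\le\cE\big(z_h,2(z_h)_+\eta\big)=-2\int_M(z_h)_+\,\eta\,Lz_h\le0 .
\]
Thus $L\big((z_h)_+^2\big)\ge0$ in $Z$. The two parts of Lemma \ref{lem-omega} give
\[
\int_M(z_h)_+^2\le\omega\big((z_h)_+^2\big)\le\omega\big((\zeta_h)_+^2\big).
\]
By translation invariance, $\int_M(z_{-h})_+^2=\int_M(z_h)_-^2$. Adding the inequalities for $h$ and $-h$, we get
\begin{equation}\label{s4:diff}
\int_Mz_h^2\le\omega\big((\zeta_h)_+^2+(\zeta_{-h})_+^2\big).
\end{equation}

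Now take $h=\varepsilon e_i$ and divide by $\varepsilon^2$. The argument of $\omega$ converges uniformly to $(\partial_iv)^2$ as $\varepsilon\to0$. By Lemma \ref{lem-omega}(1) and $\omega(1)=1$, we have $|\omega(\varphi)|\le\max|\varphi|$ for continuous $\varphi\in H$. So \eqref{s4:diff} shows that $w\in H^1(\T^d)$ and
\[
\omega(f)\ge\int_M|\nabla w|^2\ge(2\pi)^{2-2\alpha}\,\cE(w,w),
\]
where the last step follows from Parseval's identity. This is \eqref{s4:key} with $c=(2\pi)^{2-2\alpha}$, and \eqref{s4:conclude} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm-metric}}\label{sec-metric}

In this section, we integrate \eqref{s1:PL} along a viscous approximation of the gradient flow. Regard $\cD$ as a function of the pair $(\mu,\nu)$. It is the supremum of the partial sums of its expansion in eigenfunctions, so it is lower semicontinuous under weak convergence. Recall also that on $M$ the probability measures form a weakly compact set, and that $W_2$ metrizes weak convergence.

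The discrepancy of $(P_\delta\mu,P_\delta\nu)$ converges to that of $(\mu,\nu)$ as $\delta\to0$. By the facts just recalled, it suffices to prove \eqref{s1:metric} when $\mu$ and $\nu$ are smooth and positive and $0<\ell<\cD(\mu)$.

Let $\cA=(-\Delta)^{1-\alpha}$, which is the identity if $\alpha=1$. For $\varepsilon>0$, consider the problem
\begin{equation}\label{s5:flow}
\partial_t\rho=\varepsilon\Delta\rho+\divv(\rho\nabla v),\qquad Lv=\nu-\rho,\qquad\rho(0)=\mu .
\end{equation}
The nonlinear term has order less than two, so there is a smooth positive solution for a short time. We have $\Delta v=\cA(\nu-\rho)$, and $\cA\rho\ge0$ at a spatial maximum of $\rho$. The maximum principle gives
\[
\rho(t)\le e^{t\|\cA\nu\|_\infty}\max\mu .
\]
Fix $\gamma$ with $\max\{1-2\alpha,0\}<\gamma<1$, and let $1<p<\infty$. On bounded time intervals we then have
\[
\|\rho\nabla v\|_{L^p}\le C\big(1+\|\rho\|_{W^{\gamma,p}}\big).
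\]
The operator $e^{t\varepsilon\Delta}\divv$ maps $L^p$ to $W^{\gamma,p}$ with norm $O(t^{-(1+\gamma)/2})$, which is integrable at $t=0$. By Duhamel's formula and Gronwall's lemma, $\|\rho\|_{W^{\gamma,p}}$ stays bounded on bounded time intervals. For large $p$ this bounds $\rho$ and $\nabla v$ in a H\"older norm. Parabolic regularity then shows that the solution is smooth for all time.

Put
\[
q=\int_M\rho\,\Delta v=\int_M\rho\,\cA(\nu-\rho),\qquad C_0=\frac14\int_M\nu\,\cA\nu .
\]
Since $\cA$ is symmetric and nonnegative, $q\le C_0$. Integration by parts gives
\begin{align}
\frac d{dt}\cD(\rho)&=-\cI(\rho)+\varepsilon q,\label{s5:energy}\\
\frac d{dt}\int_M\rho\log\rho&=-\varepsilon\int_M\frac{|\nabla\rho|^2}\rho+q .\label{s5:entropy}
\end{align}
Let $\varepsilon$ be so small that $\beta=\varepsilon C_0/(2\lambda\ell)\le1/2$. As long as $\cD(\rho)\ge\ell$, inequality \eqref{s1:PL} gives $\cI(\rho)\ge2\lambda\ell$, and so \eqref{s5:energy} implies
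\[
-\frac d{dt}\cD(\rho)\ge(1-\beta)\,\cI(\rho)\ge(1-\beta)\sqrt{\cI(\rho)}\,\sqrt{2\lambda\cD(\rho)} .
\]
Hence $\cD(\rho)$ reaches the value $\ell$ at a first time $t_\varepsilon\le\cD(\mu)/(\lambda\ell)$, and
\begin{equation}\label{s5:length}
\int_0^{t_\varepsilon}\sqrt{\cI(\rho)}\,dt\le\frac{\sqrt{2/\lambda}}{1-\beta}\,\big(\sqrt{\cD(\mu)}-\sqrt\ell\,\big).
\end{equation}
Since $\int_M\rho\log\rho\ge0$, equation \eqref{s5:entropy} shows that
\[
\varepsilon\int_0^{t_\varepsilon}\!\!\int_M\frac{|\nabla\rho|^2}\rho\,dt\le C,
\]
with $C$ independent of $\varepsilon$. Now \eqref{s5:flow} is the continuity equation with velocity $-\nabla v-\varepsilon\nabla\log\rho$. Transporting $\mu$ along this velocity and using the Cauchy--Schwarz inequality, we obtain
\[
W_2\big(\mu,\rho(t_\varepsilon)\big)\le\int_0^{t_\varepsilon}\sqrt{\cI(\rho)}\,dt+\sqrt{C\varepsilon t_\varepsilon}.
\]
In view of \eqref{s5:length}, any weak limit $\mu'$ of $\rho(t_\varepsilon)$ as $\varepsilon\to0$ satisfies \eqref{s1:metric}.

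Finally, let $\mu$ and $\nu$ be as in the theorem, with $\cD(\mu)>0$. For $\ell<\cD(\mu)$, the measure $\mu'$ in \eqref{s1:metric} differs from $\mu$ and satisfies
\[
\frac{\cD(\mu)-\cD(\mu')}{W_2(\mu,\mu')}\ge\sqrt{\lambda/2}\,\big(\sqrt{\cD(\mu)}+\sqrt\ell\,\big).
\]
As $\ell\uparrow\cD(\mu)$ we have $W_2(\mu,\mu')\to0$. Therefore $|\partial\cD|^2(\mu)\ge2\lambda\cD(\mu)$, and Theorem \ref{thm-metric} is proved. \qed

\end{document}
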